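\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\SO}{{\mathcal O}}
\newcommand{\SP}{{\mathcal P}}
\newcommand{\SE}{{\mathcal E}}
\newcommand{\SF}{{\mathcal F}}
\newcommand{\SL}{{\mathcal L}}
\newcommand{\FB}{{\mathfrak B}}
\newcommand{\FH}{{\mathfrak H}}
\newcommand{\FQ}{{\mathfrak Q}}
\newcommand{\FJ}{{\mathfrak J}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\Sch}{\mathbb S}
\newcommand{\too}{\longrightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lev}{\operatorname{lev}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

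\numberwithin{equation}{section}

\begin{document}

\title[Stable bundles uniform on Hecke curves]{On stable vector bundles over
moduli spaces uniform on Hecke curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be the moduli space of stable bundles of rank $r$, with fixed determinant
of degree coprime to $r$, on a complex curve $X$ of genus $g\geq 3$. We classify
the stable vector bundles on $M$ of rank at most $(r-1)(g-2)$ that have constant
splitting type on the Hecke curves at one point of $X$. Up to a twist, they are
the tensor products of Schur functors of Poincar\'e bundles at distinct points.
The bound on the rank is close to optimal. We also give an explicit lower bound
for the jumping of every other stable bundle along Hecke curves.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about vector bundles on a projective space comes from
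restricting them to lines. On the moduli space of stable bundles over a curve,
the natural substitutes for lines are the Hecke curves of Narasimhan and Ramanan
\cite{NR}. Biswas and G\'omez proved that a vector bundle on this moduli space
which is trivial on all Hecke curves is itself trivial \cite{BG}. The next
problem is to describe the bundles whose splitting type on Hecke curves is
constant, but otherwise arbitrary.

We solve this problem for stable bundles, in a nearly optimal range of ranks.
Let $X$ be a smooth complex projective curve of genus $g\geq 3$, let $r\geq 2$,
and let $\xi$ be a line bundle on $X$ whose degree $d$ is coprime to $r$. Write
$M=M_X(r,\xi)$ for the moduli space of stable bundles of rank $r$ and determinant
$\xi$. Let $\SP$ be a Poincar\'e bundle on $X\times M$, and put
$\SP_x=\SP|_{\{x\}\times M}$. We call a vector bundle on $M$ \emph{tautological}
if it has the form
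$$
\SO_M(n)\otimes \Sch_{\lambda_1}\SP_{x_1}\otimes\cdots\otimes
\Sch_{\lambda_s}\SP_{x_s},
$$
where $s\geq 0$, the points $x_i$ are distinct, and the $\Sch_{\lambda_i}$ are
Schur functors. Every Hecke curve is obtained by modifying bundles at a point
$x\in X$. A vector bundle is \emph{uniform at $x$} if it has the same splitting
type on all the Hecke curves at $x$. Our main result is the following (see
Theorems \ref{thm:stable} and \ref{thm:semistable}).

\begin{theorem}\label{thm:A}
Let $V$ be a vector bundle on $M$ of rank $N\leq (r-1)(g-2)$.
\begin{enumerate}
\item Fix $x\in X$. Then $V$ is stable and uniform at $x$ if and only if it is
tautological.
\item If $V$ is semistable and has the same splitting type on all Hecke curves,
then $V\cong \SO_M(n)^{\oplus N}$ for some $n$.
\end{enumerate}
\end{theorem}

No condition is imposed on the Chern classes or on the splitting type. On every
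curve both statements fail in some rank smaller than $rg$. For $r=2$ and $X$
hyperelliptic, where our bound is $g-2$, they fail in some rank at most $g+3$
(Proposition \ref{prop:sharp}). The method also applies without uniformity.

\begin{theorem}\label{thm:B}
Let $V$ be a stable vector bundle of rank $N$ on $M$ which is not tautological.
Then for every $x\in X$ there is a Hecke curve $C$ at $x$ such that
$$
h^1(C,\,\End (V)|_C)\,\geq\, (r-1)(g-2)-2N+2 .
$$
\end{theorem}

The model for Theorem \ref{thm:A} is the classification of uniform bundles of
rank at most $n$ on $\PP^n$, due to Van de Ven, Sato and
Elencwajg--Hirschowitz--Schneider \cite{Va,Sa,EHS}. The model for Theorem
\ref{thm:B} is the criterion of Barth and Van de Ven \cite{BV}. Splitting
theorems for uniform bundles on other Fano manifolds, such as those in
\cite{MOS}, use the family of minimal rational curves through a point, and their
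range is limited by its dimension. On $M$ that dimension is $2r-2$ for every
genus, whereas our range grows linearly with $g$.

Both theorems are proved by estimating one number $\alpha(V)$, a coefficient of
the discriminant of $V$, from the two sides. Semistability gives
$\alpha(V)\leq 0$, and a stable bundle with $\alpha(V)=0$ is tautological. This
part uses Hecke transformations at two points, as in \cite{BG}, and the theorem
of \cite{BG} itself. The main new step is the inequality $\alpha(V)\geq 0$. From
\cite{EHS} we take the idea of factoring the Chern polynomial, and from \cite{BV}
that of passing to the curves with the most unbalanced splitting. We extend the
resulting identities to the stack of all bundles on $X$, and evaluate them along
an infinite chain of Hecke transformations of direct sums of line bundles.

\section{Chern classes on the moduli stack}

Throughout, we put
$$
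c\,:=\,(r-1)(g-2).
$$
The variety $M$ is smooth, projective and simply connected \cite{AB}. Its Picard
group is generated by an ample line bundle $\SO_M(1)$, and $K_M=\SO_M(-2)$
\cite{Ra}.

Let $\FB$ be the stack of all rank $r$ bundles on $X$ with determinant isomorphic
to $\xi$; in a family, the determinant may be twisted by a line bundle from the
base. It is smooth and irreducible, and its stable locus is a $\GG_m$--gerbe over
$M$. Cohomology is taken with rational coefficients. We shall use the following
consequence of the Gysin sequence:
\begin{equation}\label{eq:excision}
\begin{gathered}
\text{removing a closed substack of codimension greater than $c$}\\
\text{from a smooth stack does not change $H^i$ for $i\leq 2c$.}
\end{gathered}
\end{equation}

Let $\eta\in H^2(X)$ be the class of a point, and let $\gamma_1,\dots,\gamma_{2g}$
be a basis of $H^1(X)$. For the universal bundle $\SF$ on $X\times\FB$, write the
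part of degree $2j$ of $\ch(\SF)\exp(-c_1(\SF)/r)$ as
\begin{equation}\label{eq:generators}
1\otimes u_j+\sum_i\gamma_i\otimes v_{j,i}+\eta\otimes f_j ,\qquad j\geq 2,
\end{equation}
and put $\ell:=-f_2\in H^2(\FB)$. These classes do not change when a family is
twisted by a line bundle from its base. On the stable locus they are therefore
the pullbacks of the classes defined in the same way by $\SP$. We shall see in
\eqref{eq:cube} that $\ell$ is nonzero in $H^2(M)\cong\QQ$. By \cite[\S 9]{AB},
the K\"unneth components of the Chern classes of $\SP$ generate the ring
$H^*(M)$. Hence so do the classes in \eqref{eq:generators}.

Let $V$ be a vector bundle of rank $N$ on $M$. We normalize slopes by
$$
c_1(V)\,=\,N\mu(V)\,\ell .
$$
Choose an expression for each $c_j(V)$ as a polynomial in the classes
\eqref{eq:generators}. It defines a class $\widetilde c_j\in H^{2j}(\FB)$, and we
set
$$
P(z)\,:=\,z^N-\widetilde c_1z^{N-1}+\cdots+(-1)^N\widetilde c_N\,\in\,H^*(\FB)[z].
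$$
On the stable locus, the formal roots of $P$ are the Chern roots of $V$. The only
monomials of degree four in the generators are $\ell^2$, $f_3$ and $u_2$, so
\begin{equation}\label{eq:kappa}
\kappa\,:=\,\Big(1-\frac1N\Big)\widetilde c_1^{\,2}-2\widetilde c_2
\,=\,\alpha(V)\,\ell^2+\beta f_3+\beta' u_2
\end{equation}
for some rational numbers $\alpha(V),\beta,\beta'$. On $M$ we have
$\kappa=2\ch_2(V)-c_1(V)^2/N$. In terms of the formal roots $z_i$ of $P$ and
their mean $z_0$, we have $\kappa=\sum_{i=1}^N (z_i-z_0)^2$. Formula
\eqref{eq:alpha} below shows that $\alpha(V)$ is independent of the choices.

\section{Hecke curves and tautological bundles}

Fix $x\in X$. Let $F$ be a bundle of rank $r$ with determinant $\xi(x)$, and let
$W\subset F_x^\vee$ be a subspace of dimension two. On the projective line
$\PP(W)$ of lines in $W$ there is a family of bundles with determinant $\xi$,
\begin{equation}\label{eq:hecke}
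0\too \SE\too p_X^*F\too \SO_{\{x\}\times\PP(W)}(1)\too 0 .
\end{equation}
We refer to $\PP(W)\to\FB$ as a \emph{pencil} at $x$.

Following \cite{NR}, a bundle $F$ is \emph{$(0,k)$--stable} if
$\deg F'/\rk F'<(\deg F-k)/r$ for all proper nonzero subbundles $F'$. A subsheaf
of colength one in such a bundle is $(0,k-1)$--stable. So a pencil defined by a
$(0,1)$--stable bundle consists of stable bundles. It then embeds in $M$
\cite[Lemma 5.9]{NR}, and it is called a \emph{Hecke curve} at $x$. This is the
definition used in \cite{BG}.

\begin{lemma}\label{lem:codim}
Let $k\in\{1,2\}$. In the stack of rank $r$ bundles with a fixed determinant of
degree $d+k$, those which are not $(0,k)$--stable have codimension at least
$(r-1)(g-1-k)+1$.
\end{lemma}

\begin{proof}
Such a bundle $F$ has a subbundle $F'$ of rank $0<s<r$ and degree $d'$ with
$rd'-sd\geq 0$. By coprimality, $rd'-sd\geq 1$. The dimension of the stack of
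pairs $F'\subset F$ falls short of that of the stack of bundles $F$ by
\begin{align*}
-\chi(F',F/F')&=s(r-s)(g-1)+rd'-s(d+k)\\
&\geq s\big((r-s)(g-1)-k\big)+1 .
\end{align*}
The last expression is concave in $s$, and its minimum for $1\leq s\leq r-1$ is
attained at $s=r-1$.
\end{proof}

Let $\FH$ be the stack of all pairs $(F,W)$, and let $p:\FQ\to\FH$ be the
universal pencil. Put $h:=c_1(\SO(1))\in H^2(\FQ)$. The family \eqref{eq:hecke}
defines $q:\FQ\to\FB$. A pencil through a given bundle $E$ amounts to a flag
$\Lambda\subset\Pi\subset E_x$ consisting of a line and a hyperplane: $\Lambda$
is the kernel of $E_x\to F_x$, and $\Pi$ is the inverse image of $W^\perp$. Thus
$q$ is a bundle of flag varieties.

Denote by $\FH^\circ$ and $\FQ^\circ$ the open substacks where $F$ is
$(0,1)$--stable. By Lemma \ref{lem:codim} their complements have codimension
greater than $c$, so \eqref{eq:excision} applies to them. It also follows that
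the unstable locus of $\FB$ has codimension at least two. The coarse space $H$ of
$\FH^\circ$ is the smooth irreducible variety parametrizing the Hecke curves at
$x$. The coarse space $Q^\circ$ of $\FQ^\circ$ is open in the bundle $q:Q\to M$
of flags $\Lambda\subset\Pi$ in $\SP_x$.

The construction can be carried out at several distinct points $y_1,\dots,y_e$ at
once. A bundle $G$ with determinant $\xi(\sum y_i)$ and planes
$W_i\subset G_{y_i}^\vee$ define a family $\SE$ over $\prod\PP(W_i)$. If $h_i$ is
the hyperplane class of the $i$-th factor, then
$\ch(\SE)=r+d\eta-\eta\sum h_i$. Hence on this family
\begin{equation}\label{eq:cube}
\ell\,=\,h_1+\cdots+h_e,\qquad f_3\,=\,u_2\,=\,0 .
\end{equation}
In particular, $\mu(V)$ is the slope of $V$ on a Hecke curve.

For $e=2$ a general $G$ is $(0,2)$--stable, by Lemma \ref{lem:codim}. We then get
a morphism $S=\PP^1\times\PP^1\to M$ whose restrictions to the lines of both
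rulings are Hecke curves. We call it a \emph{Hecke quadric}. From
\eqref{eq:kappa} and \eqref{eq:cube},
\begin{equation}\label{eq:alpha}
\alpha(V)\,=\,\int_S\ch_2(V)-N\mu(V)^2 .
\end{equation}

Fix a K\"ahler metric on $M$. Stable bundles admit Hermitian--Einstein metrics
\cite{UY}. A holomorphic section of a Hermitian--Einstein bundle of slope zero is
parallel, and a Hermitian--Einstein bundle is stable exactly when its holonomy is
irreducible \cite{Ko}. The bundles $\SP_y$ are stable \cite{LN}. Related
stability results for associated bundles are in \cite{BBN}.

\begin{lemma}\label{lem:taut}
For distinct points $x_1,\dots,x_s$, the joint holonomy group of
$\SP_{x_1},\dots,\SP_{x_s}$ has dense image in ${\rm PU}(r)^s$. Every tautological
bundle is stable, and is uniform at every point of $X$. Bundles of the form
$\SO_M(n)\otimes\Sch_\lambda\SP_y$ which have rank greater than one and belong to
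different points $y$ are not isomorphic.
\end{lemma}

\begin{proof}
Suppose the image is not dense. By the Peter--Weyl theorem it fixes a nonzero
vector in a nontrivial irreducible representation $R$ of ${\rm PGL}(r)^s$. This
gives a nonzero section $\sigma$ of the bundle on $M$ associated with $R$. That
bundle is defined on all of $\FB$, and $\sigma$ extends to $\FB$ because the
unstable locus has codimension at least two.

Take $x$ different from all the $x_i$. The associated bundle is trivial on every
pencil at $x$, so $\sigma$ vanishes either everywhere or nowhere on such a
pencil. Two bundles in $\FB$ are isomorphic over the affine curve
$X\setminus\{x\}$. By the elementary divisor theorem at $x$, they are then
joined by a chain of pencils at $x$. Hence $\sigma$ vanishes nowhere. Now
consider a direct sum of line bundles whose degrees are far apart. Its
automorphism group maps onto a Borel subgroup of ${\rm PGL}(r)^s$, and a Borel
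subgroup fixes no nonzero vector of $R$. So $\sigma$ vanishes there, a
contradiction.

The assertions about stability and isomorphism follow from the density. As for
uniformity, $\SP$ and $\SE$ differ by a twist on a Hecke curve at $x$. For
$y\neq x$ the bundle $\SE_y$ is trivial. By \eqref{eq:hecke}, $\SE_x$ is an
extension of $\SO^{\oplus (r-2)}\oplus\SO(-1)$ by $\SO(1)$, and hence it is
$\SO(1)\oplus\SO^{\oplus(r-2)}\oplus\SO(-1)$.
\end{proof}

\section{Hecke transformations of split bundles}

In this section we obtain the lower bound for $\alpha(V)$. Stability of $V$ is
not used.

For $n\in\ZZ$, let $E_n$ be a direct sum of $r$ line bundles of degrees
$(n,d-n,0,\dots,0)$, with determinant $\xi$. Let $\GG_m$ act with weight one on
the first summand and trivially on the others. This defines a morphism
$B\GG_m\to\FB$. Pulling back to $H^*(B\GG_m)=\QQ[t]$ and setting $t=1$, we
evaluate cohomology classes at $E_n$. The result depends only on $n$, since the
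choices of summands form a connected family. Let $P_n(z)\in\QQ[z]$ be the value
of $P(z)$.

Similarly, let $F_n$ be a direct sum of line bundles of degrees
$(n+1,d-n,0,\dots,0)$, with determinant $\xi(x)$ and the same action. Let
$W\subset (F_n)_x^\vee$ be spanned by the first two coordinates. We may evaluate
classes on $\FH$ at $(F_n,W)$. The pencil $\PP(W)$ has two fixed points:
\begin{equation}\label{eq:fixed}
E_n,\ \text{ where } h=1,\qquad\text{and}\qquad E_{n+1},\ \text{ where } h=0 .
\end{equation}

\begin{lemma}\label{lem:roots}
Suppose that, for all large $n$, each complex root of $P_{n+1}$ differs by an
integer from a root of $P_n$. Then $\alpha(V)\geq 0$.
\end{lemma}

\begin{proof}
Let $d_i$ and $w_i$ be the degrees and the weights of the summands of $E_n$. The
normalized equivariant Chern character of $E_n$ is
$$
\sum_{i=1}^r e^{(w_i-1/r)t}\,\big(1+(d_i-d/r)\eta\big).
$$
So at $E_n$ we have $\ell=-n+d/r$, while $f_3$ is an affine function of $n$ and
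$u_2$ is constant. By \eqref{eq:kappa}, the value of $\kappa$ is
$\alpha(V)n^2+O(n)$.

This value is also $\sum (z_i-z_0)^2$, where the $z_i$ are the roots of $P_n$ and
their mean $z_0$ is real. It is therefore at least $-\sum({\rm Im}\,z_i)^2$. By
the hypothesis, the imaginary parts stay bounded as $n\to\infty$. Hence
$\alpha(V)\geq 0$.
\end{proof}

We write splitting types as
\begin{equation}\label{eq:type}
\SO(a_1)^{\oplus m_1}\oplus\cdots\oplus\SO(a_s)^{\oplus m_s},\qquad
a_1>\cdots>a_s .
\end{equation}
Suppose $V$ has type \eqref{eq:type} on all the members of a family of Hecke
curves with smooth base. The relative Harder--Narasimhan filtration is then a
filtration by subbundles. Its quotients have the form $p^*U_k\otimes\SO(a_k)$,
with $U_k$ of rank $m_k$ on the base. On the total space of the family this gives
\begin{equation}\label{eq:factor}
P(z)\,=\,\prod_{k=1}^s R_k(z-a_kh),
\end{equation}
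where $R_k$ is the monic polynomial whose formal roots are the Chern roots of
$U_k$.

\begin{proposition}\label{prop:uniform}
If $V$ is uniform at $x$ and $N\leq c$, then $\alpha(V)\geq 0$.
\end{proposition}

\begin{proof}
The identity \eqref{eq:factor} holds on $\FQ^\circ$. Its coefficients have
cohomological degree at most $2N\leq 2c$. By \eqref{eq:excision}, the $R_k$ extend
to $\FH$ and the identity holds on $\FQ$. Let $R_{k,n}\in\QQ[z]$ be the value of
$R_k$ at $(F_n,W)$. Evaluation at the two points \eqref{eq:fixed} gives
$$
P_n(z)=\prod_kR_{k,n}(z-a_k),\qquad P_{n+1}(z)=\prod_kR_{k,n}(z).
$$
Now apply Lemma \ref{lem:roots}.
\end{proof}

For a bundle which is not uniform, \eqref{eq:factor} is available only over a
subvariety of $H$. We need to know that the class of this subvariety is seen by
the split bundles.

\begin{lemma}\label{lem:nonzero}
Let $J\subset H$ be an irreducible closed subvariety of codimension $e$, and let
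$\FJ\subset\FH$ be the closure of its inverse image. Let $j(n)$ be the value of
$[\FJ]\in H^{2e}(\FH)$ at $(F_n,W)$. Then $j(n)\neq 0$ for all large $n$.
\end{lemma}

\begin{proof}
We may assume that $e>0$. Let $(F,W)$ be a smooth point of $J$. The tangent space
of $H$ there is $H^1(X,\mathcal A)$, where $\mathcal A$ is the sheaf of traceless
endomorphisms of $F$ preserving $W$.

Take $y\neq x$ with a local coordinate $\zeta$, and a flag
$\Lambda\subset\Pi\subset F_y$. These give a pencil of modifications of $F$ at
$y$, along which $W$ is kept fixed. Its tangent direction at $F$ is the
coboundary of the polar part $\nu/\zeta$, where $\nu$ is a nilpotent endomorphism
of $F_y$ with image $\Lambda$ and kernel $\Pi$. Such endomorphisms span
$\mathcal A|_y$. By Serre duality, a functional on $H^1(X,\mathcal A)$ is a
section of $\mathcal A^\vee\otimes K_X$, and it kills all these directions only
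if it vanishes at $y$. We can therefore choose, one after another, distinct
points $y_1,\dots,y_e\neq x$ and flags whose directions span the normal space of
$J$. Modifying at all these points gives a morphism $(\PP^1)^e\to\FH$ which meets
$\FJ$ transversally at $(F,W)$.

With the $y_i$ fixed, such morphisms are parametrized by the smooth irreducible
stack $\mathfrak C$ of bundles $G$ with determinant $\xi(x+\sum y_i)$, equipped
with planes in $G_x^\vee$ and in each $G^\vee_{y_i}$. The universal family
$\mathfrak Y\to\mathfrak C$ is proper of relative dimension $e$. The evaluation
$\mathfrak Y\to\FH$ is a product of flag bundles, so it is smooth. Hence the
inverse image of $\FJ$ has pure codimension $e$ and represents the pullback of
$[\FJ]$. It has a point which is isolated in its fiber over $\mathfrak C$, so one
of its components dominates $\mathfrak C$. Consequently $[\FJ]$ has the same
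positive degree $\delta$ on all fibers of $\mathfrak Y\to\mathfrak C$.

Now let $G$ be a direct sum of line bundles of degrees $(n+1+e,d-n,0,\dots,0)$,
and let all the planes be spanned by the first two coordinates. Then $\GG_m$ acts
on $(\PP^1)^e$ with $2^e$ fixed points. The fixed point at which the second
summand is modified $i$ times is of the form $(F_{n+i},W)$. The localization
formula gives
$$
\sum_{i=0}^e(-1)^i\binom{e}{i}j(n+i)\,=\,\pm\,\delta ,
$$
with a sign independent of $n$. So $j$ is a polynomial of degree exactly $e$.
\end{proof}

\begin{proposition}\label{prop:jump}
Suppose that $h^1(C,\End(V)|_C)\leq c-2N+1$ for every Hecke curve $C$ at $x$.
Then $\alpha(V)\geq 0$.
\end{proposition}

\begin{proof}
Only finitely many splitting types occur on $H$. Choose one, \eqref{eq:type},
which does not specialize to any of the others. By semicontinuity its locus is
closed. Let $J$ be an irreducible component of that locus, of codimension $e$.
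In the smooth stack of bundles on $\PP^1$, the isomorphism class of a bundle $B$
has codimension $h^1(\End B)$. Therefore
\begin{equation}\label{eq:budget}
e+2N-1\,\leq\, c .
\end{equation}

Take a resolution of $J$, and let $\iota:\widetilde\FJ\to\FH^\circ$ be its base
change. This morphism is proper. The factorization \eqref{eq:factor} holds on
$\widetilde\FJ\times_{\FH}\FQ$. We cannot push a product forward factor by
factor, so we push forward its derivative. Using the Gysin map, define
$$
T_k(z)\,:=\,\iota_*\Big(R_k'(z-a_kh)\prod_{i\neq k}R_i(z-a_ih)\Big)
\,\in\,H^*(\FQ^\circ)[z].
$$
The projection formula gives
\begin{equation}\label{eq:sum}
\sum_kT_k(z)\,=\,[\FJ]\cdot P'(z).
\end{equation}
On $\FQ^\circ\times_{\FH}\FQ^\circ$, indicate the two pullbacks of a class by the
superscripts $(1)$ and $(2)$. Then
\begin{equation}\label{eq:exchange}
T_k^{(1)}(z+a_kh^{(1)})\,P^{(2)}(z+a_kh^{(2)})\,=\,
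T_k^{(2)}(z+a_kh^{(2)})\,P^{(1)}(z+a_kh^{(1)}).
\end{equation}
Indeed, by \eqref{eq:factor} and the projection formula, each side is the Gysin
image of
$$
R_k'(z)R_k(z)\prod_{i\neq k}R_i\big(z+(a_k-a_i)h^{(1)}\big)\,
R_i\big(z+(a_k-a_i)h^{(2)}\big).
$$

All the coefficients involved have cohomological degree at most $2(e+2N-1)$. By
\eqref{eq:budget} and \eqref{eq:excision}, the $T_k$ extend to $\FQ$, and
\eqref{eq:sum} and \eqref{eq:exchange} hold on $\FQ$ and on $\FQ\times_\FH\FQ$
respectively. Let $T_k^-$ and $T_k^+$ be the values of $T_k$ at the first and the
second point in \eqref{eq:fixed}. We obtain identities of rational functions
$$
j(n)\,\frac{P_{n+1}'(z)}{P_{n+1}(z)}\,=\,\sum_k\frac{T_k^+(z)}{P_{n+1}(z)}
\,=\,\sum_k\frac{T_k^-(z+a_k)}{P_n(z+a_k)} .
$$
For large $n$ we have $j(n)\neq 0$, by Lemma \ref{lem:nonzero}. Every root
$z$ of $P_{n+1}$ is then a pole of the left side, so $z+a_k$ is a root of $P_n$
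for some $k$. Lemma \ref{lem:roots} completes the proof.
\end{proof}

\section{Restriction to Hecke quadrics}

We now bound $\alpha(V)$ from above. Fix $x$, take $y\neq x$, and let
$S=\PP(W_x)\times\PP(W_y)$ be a Hecke quadric at $x$ and $y$. Each point of $S$
lies on a curve $\PP(W_x)\times\{{\rm pt}\}$, which is a Hecke curve at $x$. So
$S\to M$ lifts to $S\to Q^\circ$. Define the \emph{level} $\lev(\SL)$ of a line
bundle $\SL$ on $Q$ as its degree on $\{{\rm pt}\}\times\PP(W_y)$.

\begin{lemma}\label{lem:level}
Let $\SL$ be a line bundle on $Q$ with $q_*\SL^{-1}\neq 0$. Then
$\Sigma(\SL):=(q_*\SL^{-1})^\vee$ has the form $\SO_M(n)\otimes\Sch_\lambda\SP_x$.
It is stable of slope $\lev(\SL)$. If it has rank one, then
$\SL=q^*\Sigma(\SL)$.
\end{lemma}

\begin{proof}
Write
$\SL=q^*\SO_M(n)\otimes\Lambda^{\otimes i}\otimes(q^*\SP_x/\Pi)^{\otimes j}$,
where $\Lambda\subset\Pi$ is the universal flag. The Borel--Weil theorem gives
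the stated form of $\Sigma(\SL)$, with $\lambda=(i,0,\dots,0,j)$. This bundle is
stable by Lemma \ref{lem:taut}, and its slope is
$n\,\mu(\SO_M(1))+(i+j)\mu(\SP_x)$. On $\{{\rm pt}\}\times\PP(W_y)$ the bundle
$\SP_x$ is a twist of a trivial bundle in which the flag is constant. Hence
$\lev(\SL)$ is the same number. The rank is one only if $\SL$ is trivial on the
fibers of $q$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $V$ is semistable, then $\alpha(V)\leq 0$. If moreover $\alpha(V)=0$, then for
each $x\in X$ one of the following holds.
\begin{enumerate}
\item[(a)] $\End(V)$ is trivial on every Hecke curve at $x$.
\item[(b)] For some $1\leq m<N$ there is a nonzero homomorphism
$\Sigma\to\bigwedge^mV$, where $\Sigma=\SO_M(n)\otimes\Sch_\lambda\SP_x$ has rank
greater than one and slope $m\,\mu(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mu=\mu(V)$, and let \eqref{eq:type} be the splitting type on a general
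Hecke curve at $x$. Extend the generic relative Harder--Narasimhan filtration to
a filtration
$$
0=V_0\subset V_1\subset\cdots\subset V_s=q^*V
$$
by saturated subsheaves on $Q$. Define $\mu_k$ by
$\lev(\det (V_k/V_{k-1}))=m_k\mu_k$. The inclusion of $V_k$ gives a nonzero
homomorphism $\Sigma(\det V_k)\to\bigwedge^{\rk V_k}V$, whose target is
semistable. By Lemma \ref{lem:level},
\begin{equation}\label{eq:partial}
\sigma_k\,:=\,\sum_{i\leq k}m_i(\mu_i-\mu)\,\leq\, 0,\qquad \sigma_s=0 .
\end{equation}

The $V_k$ are subbundles outside a closed subset of $Q$ of codimension at least
two. A Hecke quadric with a marked point is determined by that point of $Q$ and a
flag at $y$, so the universal Hecke quadric is smooth over $Q$. A general $S$
therefore meets this subset in finitely many points, and a general curve
$\PP(W_x)\times\{{\rm pt}\}$ on it is a general Hecke curve. Restricting the
filtration and saturating it, we get a filtration of $V|_S$ with torsionfree
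quotients $G_k$. The restriction of $G_k$ to a general fiber of the projection
$\pi:S\to\PP(W_y)$ is $\SO(a_k)^{\oplus m_k}$, and
$$
c_1(G_k)\,=\,m_k(a_kh_1+\mu_kh_2).
$$
The sheaf $G_k\otimes\SO(-a_k-1,0)$ has zero direct image under $\pi$, and its
first higher direct image has finite length, say $t_k\geq 0$. By Riemann--Roch,
$\int_S\ch_2(G_k)=m_ka_k\mu_k-t_k$. Since $\sum m_ka_k=N\mu$, formula
\eqref{eq:alpha} becomes
\begin{equation}\label{eq:main}
\alpha(V)\,=\,\sum_{k=1}^s m_ka_k(\mu_k-\mu)-\sum_{k=1}^s t_k
\,=\,\sum_{k=1}^{s-1}(a_k-a_{k+1})\,\sigma_k-\sum_{k=1}^s t_k .
\end{equation}
By \eqref{eq:partial}, this is at most zero.

Assume now that $\alpha(V)=0$. If $s>1$, then $\sigma_1=0$, so
$\Sigma=\Sigma(\det V_1)$ has slope $m_1\mu$. The degree of $\det V_1$ on a
general Hecke curve at $x$ is $m_1a_1>m_1\mu$. Hence $\det V_1\neq q^*\Sigma$,
and $\Sigma$ has rank greater than one by Lemma \ref{lem:level}. This is (b).

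If $s=1$, let $D\subset H$ be the set of curves on which $V$ is not
$\SO(a_1)^{\oplus N}$. It is the set where $V|_C(-a_1-1)$, whose Euler
characteristic is zero, has nonzero cohomology. So it is locally the zero set of
a determinant. Let $\overline D$ be the closure in $Q$ of its inverse image in
$Q^\circ$. This is an effective divisor. By \eqref{eq:main} we have $t_1=0$, so
$\overline D$ does not meet the image of $S$, and it has level zero. By Lemma
\ref{lem:level}, $q_*\SO_Q(\overline D)$ is stable of slope zero. It has a
nonzero section, so it is $\SO_M$, and $\SO_Q(\overline D)$ is trivial. Thus $D$
is empty, and (a) holds.
\end{proof}

\section{Classification of the bundles}

\begin{proposition}\label{prop:equality}
A stable vector bundle $V$ on $M$ with $\alpha(V)=0$ is tautological.
\end{proposition}

\begin{proof}
We use induction on $N$. Suppose first that Proposition \ref{prop:upper}(a) holds
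for all $x$. Then $\End(V)$ is trivial on every Hecke curve, so it is trivial by
\cite[Theorem 1.1]{BG}. Since $V$ is simple, it is a line bundle.

Otherwise (b) holds at some point $x$. Let $K$ be the closure of the joint
holonomy group of $\SO_M(1)$, $\SP_x$ and $V$ at a point of $M$. It acts on the
fibers $\CC^r$ of $\SP_x$ and $\CC^N$ of $V$, irreducibly on the latter. It is
connected, because $M$ is simply connected. By Lemma \ref{lem:taut}, the
complexified Lie algebra of $[K,K]$ has a simple ideal $\mathfrak s$ which maps
isomorphically onto $\mathfrak{sl}(\CC^r)$.

The homomorphism in (b) is parallel. Hence $\bigwedge^m\CC^N$ contains a
nontrivial irreducible representation of $\mathfrak s$, and $\mathfrak s$ acts
nontrivially on $\CC^N$. The connected group $K$ preserves the
$\mathfrak s$--isotypic components of $\CC^N$. So $\CC^N$ is a multiple of one
irreducible representation $\Sch_\nu\CC^r$ of $\mathfrak s$, of dimension greater
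than one. The subspace
$$
\Hom_{\mathfrak s}(\Sch_\nu\CC^r,\CC^N)\,\subset\,\Hom(\Sch_\nu\CC^r,\CC^N)
$$
is invariant under $K$. It defines a parallel, hence holomorphic, subbundle $V'$
of $(\Sch_\nu\SP_x)^\vee\otimes V$, and evaluation is an isomorphism
$$
\Sch_\nu\SP_x\otimes V'\,\cong\, V .
$$

The bundle $V'$ is stable, because $V$ is. On a Hecke quadric at two points
different from $x$, the bundle $\Sch_\nu\SP_x$ is a twist of a trivial bundle. So
\eqref{eq:alpha} gives $\alpha(V')=0$. By induction $V'$ is tautological. It has
no factor of rank greater than one at $x$: the tensor product of two nontrivial
irreducible representations of $\mathfrak{sl}_r$ is reducible, and $V$ would
decompose. Therefore $V$ is tautological.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $V$ be a stable vector bundle of rank $N$ on $M$, and let $x\in X$. Assume
one of the following.
\begin{enumerate}
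\item $V$ is uniform at $x$, and $N\leq (r-1)(g-2)$.
\item $h^1(C,\End(V)|_C)\leq (r-1)(g-2)-2N+1$ for all Hecke curves $C$ at $x$.
\end{enumerate}
Then $V$ is tautological.
\end{theorem}

\begin{proof}
Proposition \ref{prop:uniform} or Proposition \ref{prop:jump} gives
$\alpha(V)\geq 0$, and Proposition \ref{prop:upper} gives $\alpha(V)\leq 0$. So
Proposition \ref{prop:equality} applies.
\end{proof}

Together with Lemma \ref{lem:taut}, this proves Theorem \ref{thm:A}(1) and
Theorem \ref{thm:B}. For example, if $g\geq 4$, the stable bundles of rank between
$2$ and $r$ which are uniform at a point are exactly the twists of the bundles
$\SP_y$ and $\SP_y^\vee$.

\begin{theorem}\label{thm:semistable}
Let $V$ be a semistable vector bundle on $M$ of rank $N\leq (r-1)(g-2)$, with the
same splitting type on all Hecke curves. Then $V\cong\SO_M(n)^{\oplus N}$ for some
$n$.
\end{theorem}

\begin{proof}
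By Propositions \ref{prop:uniform} and \ref{prop:upper}, $\alpha(V)=0$. A bundle
$\Sigma$ as in Proposition \ref{prop:upper}(b) is the reflexive hull of a
Jordan--H\"older factor of one of the semistable bundles $\bigwedge^mV$. There
are finitely many such factors, and by Lemma \ref{lem:taut} each determines at
most one point $x$. Hence (a) holds for some $x$. The splitting type does not
depend on $x$, so $\End(V)$ is trivial on every Hecke curve. By
\cite[Theorem 1.1]{BG} it is trivial. Evaluation at a point then identifies
$H^0(M,\End(V))$ with the algebra of $N\times N$ matrices, and the matrix units
split $V$ into isomorphic line bundles.
\end{proof}

We end by examining the hypotheses. On $\PP^n$, the tangent bundle marks the end
of the range in which uniform bundles split. The following examples do the same
on $M$, up to a small gap.

\begin{proposition}\label{prop:sharp}
There is a stable bundle on $M$, of rank $1<N<rg$, with the same splitting type on
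all Hecke curves. If $r=2$ and $X$ is hyperelliptic, there is one of rank
$1<N\leq g+3$. These bundles are not tautological.
\end{proposition}

\begin{proof}
A tautological bundle of rank greater than one has different splitting types at
different points of $X$, by the proof of Lemma \ref{lem:taut}. This gives the
last assertion.

Tensoring with a line bundle on $X$ changes neither $M$ nor its Hecke curves. So
we may assume that $2r(g-1)<d<2r(g-1)+r$. The Picard bundle $p_{M*}\SP$ then has
rank $d-r(g-1)<rg$, and it is stable by \cite{BBGN}. By \eqref{eq:hecke}, its
restriction to a Hecke curve is a twist of the kernel of a surjection
$H^0(X,F)\otimes\SO\to\SO(1)$. That kernel is always
$\SO^{\oplus(N-1)}\oplus\SO(-1)$, and the twist is fixed by the degree.

Let $r=2$ and let $X$ be hyperelliptic. We first check that $T_M$ is nef on every
Hecke curve $C$. Put $\mathcal K=\End_0(\SE)\cap p_X^*\End_0(F)$ on $X\times C$.
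The quotient $p_X^*\End_0(F)/\mathcal K$ is $\SO_{\{x\}\times C}(2)$. So
$R^1p_{C*}\mathcal K$ is an extension of a trivial bundle by $\SO(2)$, and it is
nef. It surjects onto $T_M|_C=R^1p_{C*}\End_0(\SE)$, because
$\End_0(\SE)/\mathcal K$ is supported on $\{x\}\times C$.

By \cite{DR}, $M$ is the variety of $(g-1)$--dimensional subspaces
$U\subset\CC^{2g+2}$ which are isotropic for a nonsingular pencil of quadrics.
It is cut out transversally in the Grassmannian \cite{Re}. By adjunction, $-K_M$
is twice the Pl\"ucker class, which is therefore $\SO_M(1)$. This has degree two
on Hecke curves \cite[\S 3]{BG}. Let $B\subset\CC^{2g+2}$ be the span of all the
subspaces $U$, and let $V$ be the bundle with fibers $B/U$. It has rank at most
$g+3$, it is globally generated, it has determinant $\SO_M(1)$, and it has no
trivial quotient. So every nonzero torsionfree quotient has determinant
$\SO_M(k)$ with $k\geq 1$, and $V$ is stable.

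On a Hecke curve $C$ the degrees of the summands of $V$ are $(1,1,0,\dots,0)$ or
$(2,0,\dots,0)$. In the second case the subspaces $U\in C$ are hyperplanes in a
fixed space $B'$ of dimension $g$. They cover $B'$, so $B'$ is isotropic. Hence
$C$ is a conic in the linear space $\PP(B'^\vee)\subset M$, and it spans a plane
$\PP^2\subset M$. Then $T_{\PP^2}|_C$ is a subbundle of degree six of the nef
bundle $T_M|_C$, which has degree four. This is impossible. So the first case
always holds, and in particular $N>1$.
\end{proof}

Two questions are left open. We have not determined the exact rank at which
Theorem \ref{thm:A} begins to fail. We also do not classify the uniform bundles
which are not semistable. On $\PP^n$, in rank less than $n$, the factorization of
the Chern polynomial alone forces a uniform bundle to split. On $M$ it does not
obviously do so, because the bundles $\SP_y$ give further solutions of
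\eqref{eq:factor}. Propositions \ref{prop:uniform} and \ref{prop:jump} hold for
all bundles, but the opposite inequality in Proposition \ref{prop:upper} needs
semistability.

\end{document}
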